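# $E_1$-degeneration of the irregular Hodge filtration in positive and mixed characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esnault, Sabbah and Yu proved that the irregular Hodge spectral sequence of a function $f$ on a smooth complex variety degenerates at $E_1$. We prove this over a perfect field of characteristic $p$, for $f$ non-degenerate at infinity, under the two assumptions of Deligne and Illusie: the data lift to $W_2$ and the dimension is at most $p$. The pole orders are arbitrary and may be divisible by $p$. In any dimension, the filtration is strict in degrees at most $p$. Both bounds are optimal. In dimension less than $p$ we also prove degeneration over the Witt vectors, torsion included.

## Introduction

A regular function $f$ on a smooth complex quasi-projective variety defines a connection $d+df$ with irregular singularities at infinity. Its de Rham complex carries a Hodge filtration indexed by rational numbers, constructed by Deligne [De] on curves and by Yu [Yu] in any dimension. Esnault, Sabbah and Yu [ESY, Th. 1.2.2] proved that the associated spectral sequences degenerate at $E_1$.

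Their theorem has since been extended to more general coefficients [SY1, Sa], to non-degenerate compactifications [CY] and to Deligne–Mumford stacks [Wa]. Other proofs were given by M. Saito [ESY, App. E] and Mochizuki [Mo]. All these results concern characteristic zero and rest on transcendental Hodge theory.

For $f=0$, Deligne and Illusie [DI] proved degeneration in characteristic $p$ for varieties of dimension at most $p$ which lift modulo $p^2$. Following Kontsevich, [ESY, App. D] adapts their method to the complex $(\Omega_f^\bullet,d)$ when the pole divisor is reduced. That argument reaches neither the differential $d+df$ nor the fractional indices. In another direction, [OV, §4.7], [ACH] and [Zh] compare $d+df$ with $df\wedge$ in characteristic $p$, under conditions on the critical locus or for semistable $f$. These comparisons do not involve the irregular Hodge filtration.

We show that the theorem of [ESY] holds in the whole range of Deligne and Illusie.

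- In characteristic $p$ it holds for all indices and all pole orders (Theorem 1.2.1), and for all the differentials $u\,d+v\,df$ of Kontsevich (Theorem 1.3.1). Nothing is assumed about the critical points of $f$ away from its poles.
- In dimension less than $p$ it holds over the Witt vectors and their truncations (Theorem 1.2.2). We do not know whether this integral statement extends to dimension $p$.
- In Theorem 1.2.1, none of the bound $p$, the non-degeneracy and the lifting of $f$ itself can be dropped (Appendix A).

In particular we obtain an algebraic proof of [ESY, Th. 1.2.2] in full generality.

The main step is to decompose the Kontsevich complex with differential $d+v\,df$ modulo $v^p$ (Theorem 2.1.1). Frobenius relates the index $\alpha$ to the $p$ indices $(\alpha+b)/p$, and averaging over $\alpha$ turns the usual inequality of dimensions into an equality. The $r$-th differential of the spectral sequence has degree at most $r$ in $v$, so this settles dimensions less than $p$. In the remaining cases one differential is invisible modulo $v^p$. We show that it vanishes in §3.2.

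Several tools are borrowed. The Artin–Hasse exponential is used as in Dwork's theory and in [OV]. Raising a parameter to the $p$-th power is in the spirit of [Il]. The homotopies of [DI] are written here with Sullivan's polynomial forms [Su]. The divided Frobenius and the length argument of §4 come from [FM, Ka].

## 1. The irregular Hodge filtration over a base ring

### 1.1. Setup and notation

Let $R$ be a noetherian ring. A *triple* $(X,D,f)$ over $R$ consists of

- a smooth proper $R$-scheme $X$ of pure relative dimension $n$,
- a relative normal crossing divisor $D$,
- a section $f$ of $\mathcal O_X(P)$, where $P$ is a given effective divisor supported on $D$.

A divisor supported on $D$ means, étale locally, an integral combination of the branches of $D$. We write $D=P_{\rm red}+H$, we denote integral parts of divisors by $[\ ]$, and we abbreviate
$$\Omega^i=\Omega^i_{X/R}(\log D).$$
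If $A$ is supported on $D$, then $\Omega^\bullet(A)$ is stable under $d$.

Let $V\subset X$ be the open set where $df$, viewed as a section of the vector bundle $\Omega^1(P)$, does not vanish. The triple is *non-degenerate* if $V$ contains $P$.

Over a field, this condition is automatic if $f$ is a morphism to $\mathbb P^1$ with pole divisor $P$ and the multiplicities of $P$ are invertible. It therefore holds in the setting of [ESY]. It also allows points of indeterminacy, and wild poles such as that of $y/x^p$ along $x=0$.

Throughout, $k$ is a perfect field of characteristic $p>0$, $W=W(k)$, $W_r=W/p^r$, and $\mathrm{Fr}$ is the absolute Frobenius.

### 1.2. The irregular Hodge filtration

Set
$$H^m_{\rm dR}(X,D,f)=\mathbb H^m\big(X,(\Omega^\bullet(*P),d+df)\big).$$
This is the twisted de Rham cohomology of $X\setminus D$ if $H=0$, or if $R$ is a field of characteristic zero ([Yu, Cor. 1.4], [CY]). In characteristic $p$ one has to keep logarithmic poles along $H$, as one does for $f=0$.

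For $\lambda\in\mathbb R$, Yu's subcomplex $F^\lambda$ has the term $\Omega^i([(i-\lambda)P])$ in each degree $i\ge\lambda$, and is zero in degrees $i<\lambda$. Consider the map
$$\mathbb H^m(X,F^\lambda)\longrightarrow H^m_{\rm dR}(X,D,f).\tag{1}$$

**Theorem 1.2.1.** *Let $(X,D,f)$ be a non-degenerate triple over $k$ which lifts to a triple over $W_2$. Then (1) is injective for all $\lambda$ and all $m\le p$. If $n\le p$, it is injective for all $\lambda$ and all $m$.*

**Theorem 1.2.2.** *Let $(X,D,f)$ be a non-degenerate triple over $W$ with $n<p$. Then (1) is injective for all $\lambda$ and $m$, over $W$ and over each $W_r$.*

### 1.3. The Kontsevich complexes

From now on, except in Appendix A, triples are non-degenerate. Set
$$\Omega^i_f=\{\omega\in\Omega^i\mid df\wedge\omega\in\Omega^{i+1}\}.$$
Near a point of $P$, let $g$ be an equation of $P$ and put $\theta=g\,df$. We can write $\Omega^1=\mathcal O\theta\oplus\mathcal E$, and then
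$$\Omega_f^i=\theta\wedge{\textstyle\bigwedge^{i-1}}\mathcal E\ \oplus\ g\,{\textstyle\bigwedge^i}\mathcal E.\tag{2}$$
So $\Omega^i_f$ is locally free and commutes with base change. For $A$ supported on $D$, $\Omega^\bullet_f(A)$ is stable under $d$ and under $df\wedge$.

Let $B$ be a union of components of $H$, possibly empty. For $\alpha\in[0,1)$ put
$$A_\alpha=[\alpha P]-B.$$
For $u,v\in R$, the stupid filtration $\sigma^\bullet$ gives a spectral sequence
$$E_1^{i,j}=H^j\big(X,\Omega^i_f(A_\alpha)\big)\Longrightarrow\mathbb H^{i+j}\big(X,(\Omega_f^\bullet(A_\alpha),u\,d+v\,df)\big).\tag{3}$$

**Theorem 1.3.1.** *Let $\alpha$, $B$, $u$, $v$ be arbitrary.*

(a) *For a triple as in Theorem 1.2.1, all differentials of (3) starting in total degree $<p$ vanish. If $n\le p$, then (3) degenerates at $E_1$.*

(b) *For a triple as in Theorem 1.2.2, (3) degenerates at $E_1$ over $W$ and over each $W_r$.*

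### 1.4. Comparison of the filtered complexes

For $A$ supported on $D$ and $q\in\mathbb Z$, let $F^q_A$ have the term $\Omega^i(A+(i-q)P)$ in degree $i\ge q$ and zero in lower degrees. Thus $F^q_{[\alpha P]}=F^{q-\alpha}$. The following is [ESY, Prop. 1.4.2] in our setting.

**Lemma 1.4.1.** *For the differential $u\,d+df$, the inclusions $\sigma^q\Omega_f^\bullet(A)\to F_A^q$ and $\Omega_f^\bullet(A)\to\Omega^\bullet(A)(*P)$ are quasi-isomorphisms.*

*Proof.* The quotient $F^q_A/F^{q+1}_A$ is
$$\Omega^q(A)\xrightarrow{df}\Omega^{q+1}(A+P)|_P\xrightarrow{df}\Omega^{q+2}(A+2P)|_P\longrightarrow\cdots.$$
The Koszul complex of $\theta$ is split exact, so this is a resolution of $\Omega^q_f(A)[-q]$. In particular it is acyclic for $q<0$. The first assertion follows by descending induction on $q$, and the second by letting $q\to-\infty$. ∎

For a finitely filtered complex, the differentials starting in total degree $m-1$ all vanish if and only if $H^m$ of each step of the filtration injects into $H^m$. Hence Theorem 1.3.1, with $B=0$ and $u=v=1$, implies Theorems 1.2.1 and 1.2.2.

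### 1.5. Consequences

Theorem 1.3.1 and Lemma 1.4.1 give at once the analogue in characteristic $p$ of Kontsevich's conjecture [ESY, §1.3] and of the Barannikov–Kontsevich theorem.

**Corollary 1.5.1.** *Take a triple as in Theorem 1.2.1, and assume $m<p$ or $n\le p$. For all $\alpha\in[0,1)$ and $u,v\in k$, the spaces*
$$\mathbb H^m\big(X,(\Omega^\bullet_f([\alpha P]),u\,d+v\,df)\big),\qquad \mathbb H^m\big(X,(\Omega^\bullet(*P),df)\big),\qquad H^m_{\rm dR}(X,D,f)$$
*have the same dimension.*

**Corollary 1.5.2.** *Let $R$ be a field of characteristic zero, or $R=\mathbb Z[1/N]$ with $n!$ dividing $N$. For any non-degenerate triple over $R$, (3) degenerates at $E_1$ and (1) is injective.*

*Proof.* Over $\mathbb Z[1/N]$, the assertion can be checked after the flat base changes to $\mathbb Z_p$ with $p\nmid N$, where Theorem 1.3.1(b) applies.

Over a field, spread out the data over a smooth integral $\mathbb Z$-scheme. Shrink it so that the $E_1$-terms and the abutment of (3) are locally free and commute with base change. A closed point of characteristic $p>n$ lifts to $W_2$, and Theorem 1.3.1(a) at that point gives the required equality of ranks. ∎

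## 2. A decomposition modulo $v^p$

In §§2 and 3 we fix a triple as in Theorem 1.2.1 and a lifting $(\widetilde X,\widetilde D,\widetilde f)$.

### 2.1. Statement

Let $v$ be a variable. For $A$ supported on $D$, put
$$K_A=\Omega_f^\bullet(A)[v],\qquad\nabla=d+v\,df,\qquad A^{(b)}=\Big[\frac{A+bP}{p}\Big]\quad(0\le b<p).$$
Since $[-1/p]=-1$, we have
$$A_\alpha^{(b)}=A_{(\alpha+b)/p}.\tag{4}$$

**Theorem 2.1.1.** *In the derived category of $\mathcal O$-modules there are isomorphisms*
$$\bigoplus_{b=0}^{p-1}\tau_{<p}\big(K_{A^{(b)}}/v^c,\ v\,df\big)\ \xrightarrow{\ \sim\ }\ \tau_{<p}\,\mathrm{Fr}_*\big(K_A/v^{pc},\ \nabla\big),$$
*defined on $X$ for $c=1$ and on $V$ for all $c\ge1$. On $V$ they are compatible with the reduction maps as $c$ varies.*

For $c=1$ the left-hand side is $\bigoplus_b\bigoplus_{i<p}\Omega_f^i(A^{(b)})[-i]$. The proof occupies §§2.2–2.5.

### 2.2. Adding poles and completing

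Put $w=vf$, so that $\nabla=d+dw$, and
$$Y_A=\bigoplus_{a\ge0}\Omega^\bullet(A+aP)\,v^a\ \supset\ K_A.$$
This is stable under $d$, $w$ and $dw\wedge$. The part of degree $a$ in $v$ of $Y_A/v^c$ is $\Omega^\bullet(A+aP)$ if $a<c$, and $\Omega^\bullet(A+aP)/\Omega^\bullet(A+(a-c)P)$ if $a\geq c$. Let $\widehat Y_{A,c}$ be the product of these parts. Power series in $w$ act on it. We check quasi-isomorphisms involving such products on sections over small affine open sets, where products are exact.

**Lemma 2.2.1.** *The map $K_A/v^c\to\widehat Y_{A,c}$ is a quasi-isomorphism, both for the differential $dw$ and for $\nabla$.*

*Proof.* We first treat $K_A/v^c\to Y_A/v^c$. As $v$ is injective on $K_A$ and $Y_A$, we may take $c=1$. Grouping the $i$-forms of degree $a$ according to $q=i-a$ gives
$$Y_A/v=\bigoplus_{q\le n}F^q_A/F_A^{q+1}.$$
Here $dw$ preserves $q$ and $d$ raises it by one. We conclude by the proof of Lemma 1.4.1.

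Next we treat $Y_A/v^c\to\widehat Y_{A,c}$. For $dw$, these complexes are the sum and the product of the $F_A^q/F_A^{q+c}$, which are acyclic for $q\le-c$.

For $\nabla$, the map is bijective away from $P$. Near a point of $P$, choose a logarithmic vector field $\xi$ with $\theta(\xi)=1$, so that $\xi(w)=v/g$. Put
$$L_\xi=\nabla\iota_\xi+\iota_\xi\nabla=\mathrm{Lie}_\xi+\xi(w).$$
Jacobson's formula gives $L_\xi^p-L_{\xi^p}=\xi(w)^p$. So multiplication by $(v/g)^p$ is null-homotopic on both complexes, through $\iota_\xi L_\xi^{p-1}-\iota_{\xi^p}$.

On the other hand, $v/g$ maps the part of degree $a$ bijectively to the part of degree $a+1$ when $a\ge c$. It is therefore bijective on the quotient of the product by the sum. That quotient is thus acyclic. ∎

Let $\mathrm{AH}(x)=\exp(\sum_{j\ge0}x^{p^j}/p^j)\in\mathbb Z_{(p)}[[x]]$. Its logarithmic derivative $\gamma(x)=\sum_{j\ge0}x^{p^j-1}$ satisfies $\gamma(x)=1+x^{p-1}\gamma(x^p)$. Put
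$$\rho=\gamma(w)\,dw,\qquad\kappa=\gamma(w^p)\,w^{p-1}dw=\rho-dw.$$
We have isomorphisms
$$(\widehat Y_{A,c},dw)\simeq(\widehat Y_{A,c},-\rho),\qquad(\widehat Y_{A,c},\nabla)\simeq(\widehat Y_{A,c},d-\kappa).\tag{5}$$
The first is multiplication by $(-\gamma(w))^i$ on $i$-forms, and the second is multiplication by $\mathrm{AH}(w)$. Both are compatible with varying $c$.

### 2.3. Liftings of Frobenius

A lifting $\phi$ of $\mathrm{Fr}$ to an open subset of $\widetilde X$ is *logarithmic* if $\phi^*x\in x^p(1+p\mathcal O)$ for each étale local equation $x$ of a branch of $\widetilde D$. We recall the following facts from [DI, §4.2] and [EV, §§9–10].

On an affine open set, logarithmic liftings exist and form a torsor under $\mathrm{Hom}(\mathrm{Fr}^*\Omega^1,\mathcal O)$. Liftings $\phi_\mu,\phi_\nu$ give $p$-linear maps
$$\zeta_\nu=p^{-1}\phi_\nu^*:\Omega^1\to\Omega^1,\qquad h_{\mu\nu}:\Omega^1\to\mathcal O,\qquad \phi_\nu^*-\phi_\mu^*=p\,h_{\mu\nu}\circ d\ \text{ on functions}.$$
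The values of $\zeta_\nu$ are closed, we have $\zeta_\nu-\zeta_\mu=d\circ h_{\mu\nu}$, and the $h_{\mu\nu}$ form a cocycle.

Write $\phi_\nu^*\widetilde f=\widetilde f^{\,p}+p\,\delta_\nu$, with $\delta_\nu$ a section of $\mathcal O(pP)$. Then
$$\zeta_\nu(df)=f^{p-1}df+d\delta_\nu,\qquad h_{\mu\nu}(df)=\delta_\nu-\delta_\mu.\tag{6}$$
The $\mathcal O$-linear map
$$\mathcal Hom(\mathrm{Fr}^*\Omega^1,\mathcal O)\longrightarrow\mathcal O(pP),\qquad h\longmapsto h(df),\tag{7}$$
is surjective on $V$. So on an affine open subset of $V$ we can arrange that $\delta_\nu=0$.

Cover $V$ by finitely many affine open sets with such liftings. Cover $X\setminus P$ by finitely many affine open sets with arbitrary logarithmic liftings. Since $P\subset V$, we get a covering $(X_\nu)$ of $X$ for which *every $\delta_\nu$ is a regular function*.

### 2.4. The Cartier isomorphism

Extend $\zeta_\nu$ multiplicatively to meromorphic forms, acting by $p$-th powers on functions. For any $G$ supported on $D$, it gives a quasi-isomorphism
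$$\big(\Omega^\bullet([G/p]),0\big)\longrightarrow\mathrm{Fr}_*\big(\Omega^\bullet(G),d\big).\tag{8}$$
If $G$ is divisible by $p$, this is the logarithmic Cartier isomorphism. In general, the inclusion $\Omega^\bullet(p[G/p])\subset\Omega^\bullet(G)$ is a quasi-isomorphism (cf. [Ha, Lem. 3.3]). Indeed, one lowers the multiplicity $e$ of a branch $x=0$ by one unit at a time, as long as $p\nmid e$. On each quotient the null-homotopic operator $\mathrm{Lie}_{x\partial_x}$ acts invertibly, as multiplication by $-e$.

Set $\zeta_\nu(v)=v^p$. Since $pA^{(b)}\le A+bP$, the map $v^b\zeta_\nu$ sends $\widehat Y_{A^{(b)},c}$ to $\widehat Y_{A,pc}$.

**Lemma 2.4.1.** *Assume either that $\delta_\nu$ is regular and $c=1$, or that $\delta_\nu=0$. Then*
$$\sum_bv^b\zeta_\nu:\ \bigoplus_{b=0}^{p-1}\big(\widehat Y_{A^{(b)},c},-\rho\big)\longrightarrow\mathrm{Fr}_*\big(\widehat Y_{A,pc},d-\kappa\big)$$
*is a quasi-isomorphism on $X_\nu$.*

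*Proof.* By (6), $\zeta_\nu(\rho)=\kappa+v^p\gamma(w^p)\,d\delta_\nu$, and the last term acts as zero on the target. The values of $\zeta_\nu$ are closed, so we have a morphism of complexes.

Give degree $pa+b$ to the part of degree $a$ of the $b$-th summand. Both sides are complete for the filtration by degree, and $\rho$ and $\kappa$ raise the degree. Put $G=A+(pa+b)P$, so that $[G/p]=A^{(b)}+aP$. In degree $pa+b$ the graded map is (8) for $G$ if $a<c$. If $a\ge c$, it is the quotient of (8) for $G$ by (8) for $G-pcP$. In both cases it is a quasi-isomorphism. ∎

### 2.5. Gluing

Let $\mathcal T_q$ be the de Rham algebra of $\mathbb Z_{(p)}[t_0,\dots,t_q]/(\sum t_j-1)$. An element has *weight* $\le l$ if it is a polynomial of total degree $\le l$ in the $t_j$ and $dt_j$. This condition is preserved by $d$ and by restriction to the faces $t_j=0$. We have
$$\int_{\Delta^q}t_1^{a_1}\cdots t_q^{a_q}\,dt_1\cdots dt_q=\frac{a_1!\cdots a_q!}{(q+\sum a_j)!}.\tag{9}$$
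So in weight $<p$, integration is defined over $\mathbb Z_{(p)}$.

For $I=(\nu_0<\dots<\nu_q)$, let $X_I$ be the corresponding intersection. Given a complex of sheaves $\mathcal F$ of $\mathbb Z_{(p)}$-modules, consider the families of sections of $\mathcal T_q\otimes\mathcal F|_{X_I}$ which are compatible with faces and have weight $<p$. They form a complex. By Stokes' formula, integration is a morphism from this complex to the Čech resolution $\check{\mathcal C}(\mathcal F)$.

For $\omega\in\Omega^1$ put
$$\Phi_I(\omega)=\sum_jt_j\zeta_{\nu_j}(\omega)+\sum_jh_{\nu_0\nu_j}(\omega)\,dt_j=\zeta_{\nu_0}(\omega)+d\Big(\sum_jt_jh_{\nu_0\nu_j}(\omega)\Big).$$
This is a closed form of weight $\le1$. By the cocycle condition and $\sum dt_j=0$, the base vertex $\nu_0$ can be replaced by any other. Hence the $\Phi_I$ are compatible with faces.

Extend $\Phi_I$ multiplicatively, by $p$-th powers on functions and on $v$. It sends $i$-forms to closed forms of weight $\le i$. By (6),
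$$\Phi_I(\rho)=\kappa+v^p\gamma(w^p)\,d\Big(\sum_jt_j\delta_{\nu_j}\Big).\tag{10}$$

*Proof of Theorem 2.1.1.* The $\delta_\nu$ are regular, so (10) gives $(d-\kappa)\Phi_I(\omega)\equiv\Phi_I(-\rho\wedge\omega)$ modulo $v^p$. On the subcomplex $\tau_{<p}$ the weights are $<p$, and we can integrate. We get a morphism of complexes
$$\sum_bv^b\!\int\Phi:\ \bigoplus_b\tau_{<p}\big(\widehat Y_{A^{(b)},1},-\rho\big)\longrightarrow\mathrm{Fr}_*\check{\mathcal C}\big(\widehat Y_{A,p},d-\kappa\big).$$

Over $X_\nu$, the projection of the Čech resolution on its component $I=(\nu)$ is a left inverse of the augmentation, hence a quasi-isomorphism. Composing with it gives the map of Lemma 2.4.1. So our morphism induces isomorphisms on $\mathcal H^i$ for $i<p$. Lemma 2.2.1 and (5) now give the theorem for $c=1$.

On $V$, keep only the members of the covering chosen to cover $V$. The last term of (10) is then zero. The same formula therefore works for every $c$, compatibly with reduction. ∎

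The construction also gives the following variant of the theorem of Deligne and Illusie, needed in §3.2.

**Lemma 2.5.1.** *Let $\mathcal Q=\big(\Omega^\bullet(-B)/\Omega^\bullet(-B-P_{\rm red}),d\big)$. A closed global section of $\mathcal Q^p$ whose class in $\mathbb H^p(X,\mathcal Q)$ vanishes is zero.*

*Proof.* Both $G=-B$ and $G=-B-P_{\rm red}$ satisfy $[G/p]=G$. By (8), $\int\Phi$ induces $\bigoplus_{i<p}\mathcal Q^i[-i]\simeq\tau_{<p}\mathrm{Fr}_*\mathcal Q$. Counting dimensions, we see that no nonzero differential for the stupid filtration starts in degree $p-1$. So $\mathbb H^p(X,\sigma^p\mathcal Q)\to\mathbb H^p(X,\mathcal Q)$ is injective. ∎

We also obtain a version in characteristic $p$ of the vanishing theorem of [SY2].

**Corollary 2.5.2.** *If $\mathcal L$ is ample, then $H^j(X,\Omega^i_f(A_\alpha)\otimes\mathcal L^{-1})=0$ for $i+j<\min(n,p)$ and all $\alpha\in[0,1)$.*

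*Proof.* Only finitely many vector bundles $\Omega^i_f(A_\alpha)$ occur, so the assertion holds for high powers of $\mathcal L$. Tensor Theorem 2.1.1, for $c=1$, with $\mathcal L^{-1}$. By (4) and the projection formula, the assertion for $\mathcal L^p$ implies that for $\mathcal L$. ∎

## 3. Proof of Theorem 1.3.1(a)

### 3.1. Averaging over the index

Put $h^m(\alpha)=\sum_{i+j=m}\dim H^j(X,\Omega^i_f(A_\alpha))$. For $m<p$, Theorem 2.1.1, (4) and the stupid filtration give
$$\sum_{b=0}^{p-1}h^m\Big(\frac{\alpha+b}p\Big)=\dim\mathbb H^m\big(X,(K_{A_\alpha}/v^p,\nabla)\big)\le p\,h^m(\alpha).$$
The two outer terms are right-continuous step functions on $[0,1)$ with the same integral. They are therefore equal, and
$$\dim\mathbb H^m\big(X,(K_{A_\alpha}/v^p,\nabla)\big)=p\,h^m(\alpha)\qquad(m<p,\ 0\le\alpha<1).\tag{11}$$

We translate this into a statement on cochains, allowing $R=W_r$ for later use. Let $C^{i,j}$ be the module of Čech $j$-cochains of $\Omega_f^i(A)$ for a finite affine covering, and let $\partial$ be the Čech differential. With $u,v$ variables, equip $C[u,v]$ with the total differential $\mathbf d=\partial+u\,d+v\,df$, with the usual signs.

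A *prolongation* of $x\in H^j(X,\Omega_f^i(A))$ is a sum $\mathbf x=x_0+\dots+x_j$, where $x_s\in C^{i+s,j-s}[u,v]$ is homogeneous of degree $s$ in $(u,v)$ and $x_0$ is a cocycle representing $x$. If $\mathbf d\mathbf x=0$, all differentials of the spectral sequence vanish on $x$, for every value of $(u,v)$.

**Lemma 3.1.1.** *Assume that the length of $\mathbb H^m(X,(K_A/v^p,\nabla))$ is $p$ times that of $\bigoplus_{i+j=m}H^j(X,\Omega_f^i(A))$. Then every $x\in H^j(X,\Omega_f^i(A))$ with $i+j=m$ has a prolongation such that $v^p$ divides $\mathbf d\mathbf x$. If $\min(n,j+1)<p$, then $\mathbf d\mathbf x=0$.*

*Proof.* Put $u=1$, and let $\mathrm{Fil}^q\subset C[v]/v^p$ be the sum of the $C^{i',j'}v^a$ with $i'-a\ge q$. The graded complex is $(C[v]/v^p,\partial+v\,df)$. Filtering the latter by powers of $v$ gives $p$ copies of $(C,\partial)$.

By the assumption on lengths, neither of these two spectral sequences has a nonzero differential starting in degree $m$. So $x$ lifts to a cocycle of $\mathrm{gr}_{\rm Fil}^i$, and then to a cocycle of $\mathrm{Fil}^i$. The component of this cocycle in $C^{i+s,j-s}[v]$ has degree $\le s$ in $v$. Making it homogeneous by means of $u$ gives $\mathbf x$.

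The component of $\mathbf d\mathbf x$ in $C^{i+s,j+1-s}[u,v]$ is homogeneous of degree $s\le\min(n,j+1)$. This gives the last assertion. ∎

By (11), this proves Theorem 1.3.1(a) in total degrees $<p$, except for the term $E_1^{0,p-1}$ when $n\ge p$.

### 3.2. The last differential

We may assume $X$ connected. For each $\alpha$, choose bases of the spaces $H^j(X,\Omega_f^i(A_\alpha))$ with $i+j=p-1$, and prolongations as in Lemma 3.1.1. They are closed if $i>0$. If $i=0$, homogeneity forces
$$\mathbf d\mathbf x=v^p\omega_x,\qquad\omega_x\in C^{p,0}.$$
Since $\mathbf d^2=0$, the form $\omega_x$ is a global section of $\Omega^p_f(A_\alpha)$ killed by $d$ and by $df\wedge$. Locally it is a multiple of $df$. Let $T_\alpha$ be the span of the $\omega_x$.

**Proposition 3.2.1.** *We have $T_\alpha=0$ for all $\alpha$.*

*Proof.* **Step one: the elements of $T_0$ are sections of $\Omega^p(-B-P_{\rm red})$.**

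Take $\alpha=0$ and a basis element $x$ with $i=0$. Setting $u=1$ in $\mathbf x$ gives a class $\bar x\in\mathbb H^{p-1}(X,(K_{A_0}/v^p,\nabla))$. The connecting map of
$$0\to(\Omega_f^\bullet(-B),d)\xrightarrow{v^p}K_{A_0}/v^{p+1}\to K_{A_0}/v^p\to0$$
sends $\bar x$ to the class of $\omega_x$.

By Theorem 2.1.1, $\bar x$ corresponds to an element of $\bigoplus_b\mathbb H^{p-1}(X,K_{A_{b/p}}/v)$. By Lemma 3.1.1 with $u=0$, and because $p\ge2$, this element lifts to $\bigoplus_b\mathbb H^{p-1}(X,(K_{A_{b/p}}/v^2,v\,df))$. The case $c=2$ of Theorem 2.1.1 then shows that $\bar x|_V$ lifts modulo $v^{2p}$, hence modulo $v^{p+1}$.

So the class of $\omega_x$ vanishes on $V$. As $\mathcal Q$ is supported on $P_{\rm red}\subset V$, its image in $\mathbb H^p(X,\mathcal Q)$ is zero. Lemma 2.5.1 gives the claim.

**Step two: a description of $T_0$.**

In this step the differential is $df\wedge$, that is, $(u,v)=(0,1)$. Let $Z$ be the space of global sections of $\Omega^p(-B)(*P)$ which are killed by $df\wedge$ and have zero class in $\mathbb H^p(X,\Omega^\bullet(-B)(*P))$. It contains every $T_\alpha$. It is stable under multiplication by $f$, since the differential is $\mathcal O$-linear. We claim that
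$$Z\cap H^0\big(X,\Omega^p(A_\alpha)\big)\subset T_0\qquad(0\le\alpha<1).\tag{12}$$

First, the kernel of
$$\mathbb H^p\big(X,\sigma^{p-1}\Omega_f^\bullet(A_0)\big)\longrightarrow\mathbb H^p\big(X,\Omega_f^\bullet(A_0)\big)\tag{13}$$
is the image of $T_0$. Indeed, let $y$ be a cochain of total degree $p-1$ with $\mathbf dy\in\sigma^{p-1}$. If its first nonzero component lies in $C^{i,p-1-i}$ with $i<p-1$, that component is a $\partial$-cocycle. We remove it by subtracting a combination of the chosen prolongations and a coboundary. This changes $\mathbf dy$ by an element of $T_0$. After finitely many steps $y$ lies in $\sigma^{p-1}$.

By Lemma 1.4.1, (13) is identified with the map from $\mathbb H^p(X,F^{p-1}_{A_0})$ to $\mathbb H^p(X,\Omega^\bullet(-B)(*P))$, where
$$F^{p-1}_{A_0}=\big(\Omega^{p-1}(-B)\to\Omega^p(P-B)\to\cdots\big).$$
Let $\omega$ belong to the left-hand side of (12). Since $A_\alpha\le P-B$, it defines an element of the kernel. So there is $\omega_0\in T_0$ such that $\omega-\omega_0$ has zero class in $\mathbb H^p(X,F^{p-1}_{A_0})$. As this complex starts in degree $p-1$, we get
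$$\omega-\omega_0=df\wedge\eta,\qquad\eta\in H^0\big(X,\Omega^{p-1}(-B)\big).$$

Both $\eta$ and $df\wedge\eta$ lie in $\Omega^\bullet(A_\alpha)$, so $\eta\in H^0(X,\Omega_f^{p-1}(A_\alpha))$. Lemma 3.1.1, with $(i,j)=(p-1,0)$, gives $df\wedge\eta=0$. This proves (12).

**Step three: end of the proof.**

By (12), $T_\alpha\subset T_0$ for all $\alpha$. Let $\omega\in T_0$. By step one, $f\omega$ is a section of $\Omega^p(P-P_{\rm red}-B)$, and $P-P_{\rm red}-B=A_\alpha$ for $\alpha$ close to $1$. Since $f\omega\in Z$, (12) gives $fT_0\subset T_0$.

Now $T_0$ is a finite-dimensional space of sections of a vector bundle. If it were nonzero, $f$ would be algebraic over $k$, so that $df=0$. But then every $\omega_x$ would be zero. Hence $T_0=0$. ∎

So all differentials of (3) starting in total degree $<p$ vanish.

### 3.3. The case $n\le p$

We use duality, as in [DI] and [ESY, App. D]. Choose $\alpha'\in[0,1)$ slightly smaller than $1-\alpha$, and put $A'=[\alpha'P]-(H-B)$. Then $A_\alpha+A'=P-D$.

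By (2), the wedge product of two sections of $\Omega_f^\bullet$ lies in $\Omega^\bullet(-P)$. We thus have a filtered pairing of complexes
$$\big(\Omega_f^\bullet(A_\alpha),u\,d+v\,df\big)\otimes\big(\Omega_f^\bullet(A'),u\,d-v\,df\big)\longrightarrow\big(\Omega^\bullet_{X/k},u\,d\big),$$
with values in forms without poles. By (2) again, it is perfect in complementary degrees.

On $E_1$ it induces Serre duality, and the trace on $H^n(X,\Omega^n_{X/k})$ vanishes on the image of $d$. By induction on $r$, the two $E_r$-pages are dual and their differentials are adjoint up to sign. A differential starting in degree $m$ is adjoint to one starting in degree $2n-1-m$. If $n\le p$, one of these two degrees is $<p$, so both differentials vanish. This completes the proof of Theorem 1.3.1(a). ∎

## 4. Proof of Theorem 1.3.1(b)

Let $(X,D,f)$ be defined over $W$, with $n<p$. The hypercohomology of each $\sigma^q\Omega_f^\bullet(A_\alpha)$ over $W$ is the inverse limit of that over the $W_r$, and inverse limits preserve injectivity. So it suffices to treat $W_r$. In §§4.1 and 4.2 we work on the $p$-adic completion of $X$, with any finite affine covering $(X_\nu)$.

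### 4.1. Liftings of Frobenius over simplices

For $I=(\nu_0<\dots<\nu_q)$, let $\mathcal O_I$ be the ring of $X_I$. Put
$$S_I=\mathcal O_I[[s_0,\dots,s_q]]\big/\big({\textstyle\sum} s_j-p\big),\qquad\mathfrak m=(s_0,\dots,s_q).$$
Then $S_I=\mathcal O_I[[s_1,\dots,s_q]]$, the $s_j$ form a regular sequence, and $S_I/\mathfrak m=\mathcal O_I/p$.

Let $J\subset\mathfrak m$ be an ideal generated by monomials in the $s_j$. A homomorphism $\Psi:\mathcal O_I\to S_I/J$, semilinear for the Frobenius of $W$, is called *admissible* if

- it lifts $\mathrm{Fr}$ modulo $\mathfrak m$,
- $\Psi(x)\in x^p(1+\mathfrak m)$ for local equations $x$ of the branches of $D$,
- $\Psi(f)-f^p$ has no pole.

**Lemma 4.1.1.** *There are admissible homomorphisms $\Psi_I:\mathcal O_I\to S_I$ such that, for $q\geq 1$, $\Psi_I$ modulo $s_j$ is the restriction of $\Psi_{I\setminus\nu_j}$.*

*Proof.* We argue by induction on $q$. Put $J_l=s_0\cdots s_q\,\mathfrak m^l$. The ring $S_I/J_0$ consists of the families in $\prod_jS_I/s_j$ which agree modulo each $(s_j,s_{j'})$. So the homomorphisms already constructed glue to an admissible one with values in $S_I/J_0$. For $q=0$ we start instead from $\mathrm{Fr}$.

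The square-zero ideal $J_l/J_{l+1}$ is a finite free $\mathcal O_I/p$-module. By logarithmic smoothness, an admissible homomorphism modulo $J_l$ has liftings modulo $J_{l+1}$ satisfying the first two conditions. They form a torsor under $\mathrm{Hom}(\mathrm{Fr}^*\Omega^1,J_l/J_{l+1})$.

For such a lifting, the polar part of $\Psi(f)-f^p$ comes from $(J_l/J_{l+1})\otimes\mathcal O(pP)/\mathcal O$. Since (7) is surjective along $P$ and $X_I$ is affine, we can remove it by changing the lifting. We conclude by passing to the limit on $l$. ∎

### 4.2. The divided Frobenius

**Proposition 4.2.1.** *Over $W_r$ there is a semilinear isomorphism in the derived category*
$$\bigoplus_{b=0}^{p-1}\big(\Omega_f^\bullet(A^{(b)}),\,p\,d\big)\simeq\big(K_A/v^p,\nabla\big).$$

*Proof.* Pull back an $i$-form $\omega$ by $\Psi_I$ and substitute $s_j=pt_j$. We get a series in $t_1,\dots,t_q,dt_1,\dots,dt_q$ whose coefficients are logarithmic forms. The coefficient of a monomial of weight $l$ is divisible by $p^{\max(i,l)}$. This is clear for $i=0$. It holds for $i=1$ because the constant term is the pull-back of $\omega$ by a logarithmic lifting of Frobenius. The general case follows by taking products.

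The denominator of the integral (9) of a monomial of weight $l$ divides $l!$. It also divides $\mathrm{lcm}(1,\dots,l)^q$, as one sees by integrating one variable at a time. The second bound shows that our series can be integrated term by term, and that Stokes' formula applies to them.

For $l\ge p$ we have $\mathrm{ord}_p(l!)\le(l-1)/(p-1)\le l-p+1$. Since $i\le n<p$, the first bound shows that
$$\varphi(\omega)=\Big(p^{-i}\int_{\Delta^q}\Psi_I(\omega)\Big)_I$$
is an integral Čech cochain. Its total differential is $\varphi(p\,d\omega)$.

Define $\widehat Y_{A,c}$, $\rho$ and $\kappa$ over $W$ as in §2.2, and set $\Psi_I(v)=v^p$. By admissibility, $\Psi_I(w)=w^p+v^p\varepsilon_I$ with $\varepsilon_I\in S_I$. Hence $\Psi_I(\rho)\equiv p\kappa$ modulo $v^p$. It follows that
$$v^b\varphi(\rho\wedge\omega)=\kappa\wedge v^b\varphi(\omega)\quad\text{in }\check{\mathcal C}(\widehat Y_{A,p}).$$
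Indeed, this holds after inverting $p$ in each degree in $v$, and $\widehat Y_{A,p}$ has no $p$-torsion. We thus have a morphism of complexes
$$\sum_bv^b\varphi:\ \bigoplus_b\big(\widehat Y_{A^{(b)},1},\,p\,d-\rho\big)\longrightarrow\check{\mathcal C}\big(\widehat Y_{A,p},\,d-\kappa\big).$$

Reduce it modulo $p^r$. All terms are flat over $W_r$, so quasi-isomorphisms can be tested modulo $p$. There, the component $I=(\nu)$ is the map of Lemma 2.4.1. So this morphism is a quasi-isomorphism.

By the same test, Lemma 2.2.1 and the second isomorphism of (5) identify its target with $(K_A/v^p,\nabla)$. Finally, consider the inclusion
$$\big(\Omega_f^\bullet(A^{(b)}),p\,d\big)\longrightarrow\big(\widehat Y_{A^{(b)},1},p\,d-\rho\big).$$
It is a morphism of complexes, because $dw\wedge\Omega_f^\bullet(A^{(b)})\subset vY_{A^{(b)}}$. It is a quasi-isomorphism modulo $p$ by Lemma 2.2.1, because $\rho$ and $dw$ have the same kernel and the same image. ∎

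### 4.3. End of the proof

We work over $W_r$. For $a\in\{0,1,p\}$, let $\ell_a(\alpha)$ be the total length of the hypercohomology of $(\Omega_f^\bullet(A_\alpha),a\,d)$.

**Lemma 4.3.1.** *We have $\ell_1(\alpha)\le\ell_p(\alpha)$. If equality holds, then $\ell_1(\alpha)=\ell_0(\alpha)$.*

*Proof.* The total cohomology $M$ of $(C[u],\partial+u\,d)$ is a finitely generated $W_r[u]$-module. It is graded, with $u$ in degree $1$ and $i$-forms in degree $-i$. The long exact sequence for $u-a$ shows that $\ell_a(\alpha)$ is the sum of the lengths of the kernel and cokernel of $u-a$ on $M$.

Let $M'\subset M$ be the $u$-power torsion, which has finite length. Filter $M/M'$ by the kernels of the powers of $p$. The successive quotients are graded $k[u]$-modules without $u$-torsion, hence free. If $e$ is the sum of their ranks, then
$$\ell_a(\alpha)=e+2\,\mathrm{length}\ker(u-a\mid M').$$
On $M'$, the operator $u-1$ is invertible, while $u$ and $u-p$ are nilpotent. So $\ell_1(\alpha)=e$, and each of $\ell_0(\alpha)$ and $\ell_p(\alpha)$ equals $e$ exactly when $M'=0$. ∎

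Let $\ell(\alpha)$ be the total length of the hypercohomology of $(K_{A_\alpha}/v^p,\nabla)$. Proposition 4.2.1, the filtration by powers of $v$, and Lemma 4.3.1 give
$$\sum_b\ell_p\Big(\frac{\alpha+b}p\Big)=\ell(\alpha)\le p\,\ell_1(\alpha)\le p\,\ell_p(\alpha).$$
Integrating over $\alpha$ as in §3.1 shows that equality holds throughout. By Lemma 4.3.1, $\ell(\alpha)=p\,\ell_0(\alpha)$.

The corresponding inequality $\le$ holds in each cohomological degree, so the hypothesis of Lemma 3.1.1 is satisfied for every $m$. Since $n<p$, every class has a closed prolongation. Hence (3) degenerates for all $u,v$. ∎

## Appendix A. On the hypotheses of Theorem 1.2.1

Here $k$ is algebraically closed.

**The bound $p$.** Petrov [Pe, Th. 1.1] constructs a smooth projective variety of dimension $p+1$ which lifts to $W$ and satisfies $\dim H^p_{\rm dR}<\sum_{i+j=p}h^{i,j}$. No nonzero differential starts in degree $p-1$, so one starts in degree $p$. With $D=0$ and $f=0$, the map (1) therefore fails to be injective for $m=n=p+1$ and some $\lambda$.

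**Non-degeneracy.** Take $X=\mathbb P^1$, $D=\infty$, $P=p\cdot\infty$ and $f=x^p+x$. This triple lifts to $W$. The operator $\partial_x+1$ is bijective on $k[x]$, so $H^1_{\rm dR}(X,D,f)=0$. However, $\mathbb H^1(X,F^{1/p})=H^0(X,\Omega^1_{X/k}(p\cdot\infty))$ has dimension $p-1$.

**The lifting of $f$.** Let $p\ge3$. Raynaud [Ra] constructs a ruled surface $S$ over a curve $C$ with the following properties. Frobenius is not injective on $H^1(C,\mathcal O)$, and $S$ contains a smooth curve $\Gamma$ which is purely inseparable of degree $p$ over $C$.

Let $\pi:X\to S$ be the $\mathbb P^1$-bundle completing the total space of $\mathcal O_S(-\Gamma)$. Let $P$ be its section at infinity, and let $D$ be the union of $P$ and the zero section. The pair $(X,D)$ lifts to $W_2$, because $C$ and its vector bundles lift, and hence so do $S$ and all its line bundles.

The canonical section of $\mathcal O_S(\Gamma)$ defines a fibrewise linear function $f$. Locally $f=ys$, where $y$ is a fibre coordinate and $s$ is an equation of $\Gamma$. The form $\theta=ds+s\,dy/y$ vanishes nowhere, so the triple is non-degenerate, with $n=3\le p$.

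Locally on $S$, choose $\mathcal E$ in (2) to be pulled back from $S$. Since $R\pi_*\mathcal O(-P)=0$, we find
$$R\pi_*\Omega_f^i=\frac{df}f\wedge\mathcal K^{i-1},\qquad\mathcal K^\bullet=\ker\big(\Omega^\bullet_{S/k}\to\Omega^\bullet_{\Gamma/k}\big).$$

The surface $S$ has the same Hodge and de Rham cohomology as $C$ in degree $1$. Pull-back to $\Gamma$ is Frobenius, whose kernel on $H^1_{\rm dR}(C)$ is $H^0(C,\Omega^1_{C/k})$. So $\mathbb H^1(S,\mathcal K^\bullet)$ and $H^0(S,\mathcal K^1)$ both have dimension equal to the genus of $C$, while $H^1(S,\mathcal K^0)\ne0$. Therefore
$$\dim\mathbb H^2\big(X,(\Omega_f^\bullet,d+v\,df)\big)<\sum_{i+j=2}\dim H^j(X,\Omega_f^i)$$
for $v=0$. By semicontinuity this holds for general $v$, and by rescaling $y$ it holds for $v=1$. By Lemma 1.4.1, the conclusion of Theorem 1.2.1 fails. So a lifting of $(X,D)$ alone is not sufficient.
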